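# Kesten's law and large deviations for the local times of iterated processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider processes obtained by composing finitely many independent fractional Brownian motions with a symmetric stable process. We prove a large deviation principle for their local times and determine the almost sure set of limit points of the rescaled local time. Each composition acts on the rate function by one variational formula. It follows that Kesten's limsup law of the iterated logarithm (LIL) holds for these processes, with the same constant for the local time at zero and for the maximum local time. For $\alpha$-time Brownian motion we express this constant through a sharp Gagliardo–Nirenberg constant. For iterated Brownian motion the result is
$$\limsup_{t\to\infty}\frac{L(0,t)}{(t\log\log t)^{3/4}}=\limsup_{t\to\infty}\frac{\sup_xL(x,t)}{(t\log\log t)^{3/4}}=\frac{2^{5/4}}3\quad a.s.$$
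We also obtain exact logarithmic tails and LILs for the $L^q$ norms of the local time. A special case proves a conjecture of Chen, Li, Rosiński and Shao on self-intersections of fractional Brownian motion.

## 1. Introduction

Since Burdzy [3] introduced iterated Brownian motion, iterated processes have been used to test which laws of Brownian motion survive for processes that are neither Markov nor Gaussian. This paper treats the laws governing large values of the local time.

Let $Y$ be a symmetric stable process with $Ee^{i\lambda Y_t}=e^{-t|\lambda|^\alpha}$, $0<\alpha\le2$, and let the clock $U_t$ be one of $Y_t$, $|Y_t|$ or $t$. Let $X_1,\dots,X_k$ be standard two-sided fractional Brownian motions with indices $H_1,\dots,H_k\in(0,1)$. The last one takes values in $\mathbb R^d$ and the others in $\mathbb R$. All these processes are independent. Put
$$Z_t=X_k\circ\cdots\circ X_1(U_t),\qquad t\ge0.$$
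For $k=d=1$ and a stable clock, this is the $\alpha$-time fractional Brownian motion of Nane, Wu and Xiao [17]. If also $H_1=1/2$, it is Nane's $\alpha$-time Brownian motion [16].

Set $(H_0,\tau_0)=(1/\alpha,1/\alpha)$ for the stable clocks and $(H_0,\tau_0)=(1,0)$ for $U_t=t$. Define
$$\kappa=H_0H_1\cdots H_k,\qquad \tau_j=H_j(1+\tau_{j-1}),\qquad\tau=\tau_k .$$
Then $Z$ is self-similar of index $\kappa$. **We assume throughout that $dH_k<1$ and $d\kappa<1$.** Under these conditions $Z$ has a jointly continuous local time $L(x,t)$; see §3.1.

For the local time of linear Brownian motion, Kesten [12] proved that
$$\limsup_{t\to\infty}\frac{L(0,t)}{\sqrt{t\log\log t}}=\limsup_{t\to\infty}\frac{\sup_xL(x,t)}{\sqrt{t\log\log t}}=\sqrt2\quad a.s.\tag{1.1}$$
Donsker and Varadhan [10] derived this, and its analogue for stable processes, from a functional LIL for the whole local time profile. For a fractional Brownian motion $X$ with $dH<1$, Chen, Li, Rosiński and Shao [4] proved that
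$$\lim_{z\to\infty}z^{-1/(dH)}\log P[L^X(0,1)\ge z]=-\theta,\qquad \theta=\theta(H,d)\in(0,\infty),\tag{1.2}$$
and obtained the LIL at zero. One has $\theta(1/2,1)=1/2$.

Less is known for iterated processes. For iterated Brownian motion, Csáki, Csörgő, Földes and Révész [5] and Xiao [19] showed that $\limsup L(0,t)/(t\log\log t)^{3/4}$ lies between two positive constants. For $\alpha$-time Brownian motion, the bounds in [16] carry different powers of $\log\log t$, namely $(1+\alpha)/2\alpha$ and $1+1/2\alpha$, and the extension of (1.1) is left open there. The paper [17] gives moment bounds corresponding to the smaller power, with unspecified constants. Our first result is the full extension of (1.1).

Write $\mathcal E(\varphi)=\frac1{2\pi}\int|\lambda|^\alpha|\hat\varphi(\lambda)|^2d\lambda$. Put $\sigma=1$ if $U=Y$ and $\sigma=2$ if $U=|Y|$. A *density* will mean a nonnegative function with integral at most one.

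**Theorem 1.1.** *There is a constant $A_\infty\in(0,\infty)$ such that*
$$\limsup_{t\to\infty}\frac{L(0,t)}{t^{1-d\kappa}(\log\log t)^{d\tau}}=\limsup_{t\to\infty}\frac{\sup_xL(x,t)}{t^{1-d\kappa}(\log\log t)^{d\tau}}=A_\infty\quad a.s.$$
*If $k=d=1$, $H_1=H$ and the clock is stable, then*
$$A_\infty=\left(\frac{\sigma\alpha}{\theta\,(1+\alpha)^{1+1/\alpha}\,G^{1/\alpha}}\right)^{H},\qquad G=\inf_{f}\frac{\mathcal E(\sqrt f)}{\|f\|_{1/(1-H)}^{\alpha/H}},\tag{1.3}$$
*where $f$ ranges over nonzero densities with $\mathcal E(\sqrt f)<\infty$. In particular, if $X$ and $B$ are independent standard Brownian motions, the constant is $2^{5/4}/3$ for $X(B_t)$ and $2^{7/4}/3$ for $X(|B_t|)$.*

For $\alpha$-time Brownian motion this covers all $\alpha>1/2$, the whole range in which a square integrable local time exists [17]. It includes the Cauchy clock, which has no local time itself. The number $2^{5/4}/3$ also appears in the LIL for random walk in random scenery [6].

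Theorem 1.1 comes from a description of the entire profile. Let $\mathcal M$ be the compact space of subprobability measures, on $\mathbb R$ or $\mathbb R^d$, with the vague topology. We identify densities with measures and write $\langle V,h\rangle=\int V\,dh$. For $V\in C_c$, a density $f$ on $\mathbb R$ and $h\in\mathcal M$, define
$$\Lambda_j(V)=\lim_{t\to\infty}\frac1t\log E\exp\int_0^tV(X_j(s))\,ds,\qquad
\Gamma^j_f(h)=\sup_{V\in C_c}\Big\{\langle V,h\rangle-\int_{\mathbb R}\Lambda_j(f(u)V)\,du\Big\}.\tag{1.4}$$
The existence of the limit is shown in §2. If $H_j=1/2$, it is the top of the spectrum of $\frac12\Delta+V$.

For a stable clock let $J_0(f)=\sigma^{-\alpha}\mathcal E(\sqrt f)$ on densities. For $U_t=t$ let $J_0(1_{[-1/2,1/2]})=0$. In both cases $J_0=\infty$ elsewhere. Now define
$$J_j(h)=\inf_{f}\{J_{j-1}(f)+\Gamma_f^j(h)\},\qquad J=J_k,\tag{1.5}$$
the infimum being over densities. The first term is the cost for the inner process to have profile $f$. The second is the cost for $X_j$ to carry $f$ to $h$.

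Let $\mathcal C$ be the space of continuous densities on $\mathbb R^d$, with locally uniform convergence.

**Theorem 1.2.** *As $n\to\infty$, the functions $\ell_n(x)=n^{-d\tau}L(n^{-\tau}x,1)$ satisfy the large deviation principle (LDP) in $\mathcal C$ with speed $n$ and good rate function $J$.*

**Theorem 1.3.** *Let $r(t)=t^\kappa(\log\log t)^{-\tau}$ and $h_t(x)=t^{-1}r(t)^dL(r(t)x,t)$. Almost surely, $(h_t)$ is relatively compact in $\mathcal C$ as $t\to\infty$, and its set of limit points is $\{h:J(h)\le1\}$.*

The next theorem deals with functionals that depend on all of space.

**Theorem 1.4.** *Let $1<q\le\infty$, $d_q=d(1-1/q)$ and $A_q=\sup\{\|h\|_q:J(h)\le1\}$. Then $0<A_q<\infty$,*
$$\lim_{z\to\infty}z^{-1/(\tau d_q)}\log P[\|L(\cdot,1)\|_q\ge z]=-A_q^{-1/(\tau d_q)},\tag{1.6}$$
$$\limsup_{t\to\infty}\frac{\|L(\cdot,t)\|_q}{t^{1-\kappa d_q}(\log\log t)^{\tau d_q}}=A_q\quad a.s.\tag{1.7}$$
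*For $q=\infty$, both statements also hold for $L(0,\cdot)$.*

For $p$ independent fractional Brownian motions, it is proved in [4] that the mutual intersection local time on $[0,1]^p$ exceeds $a$ with probability $\exp\{-(K(H,d,p)+o(1))a^{1/(dH(p-1))}\}$. The following statement is conjectured in [4, §2].

**Corollary 1.5.** *If $dH<1$ and $p\ge2$ is an integer, then*
$$\lim_{a\to\infty}a^{-1/(dH(p-1))}\log P\Big[\int_{\mathbb R^d}L^X(x,1)^p\,dx\ge a\Big]=-\frac{K(H,d,p)}p .$$

The main obstacle is that an LDP for the inner process does not suffice. That process may concentrate on several distant sets, which the vague topology does not see, and the outer process may map them all to one place. We therefore carry through the induction an upper bound for the *rearranged* occupation measure (§2.4).

Several ideas come from earlier work. Lemma 2.2 adapts the smoothing argument of [8], and the passage from large deviations to a functional LIL follows [10]. Removing a smooth part of fractional Brownian motion by small ball or Cameron–Martin estimates is done, with another decomposition, in [13] and [4]. The moment estimates use Berman's Fourier method [11] and Pitt's local nondeterminism [18], as in [17, 19]. We do not use the results of [16]; see [1] for a correction to its small ball estimate.

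In §2 we prove the LDP for occupation measures. Local times and the proofs of the theorems above are in §3.

## 2. Large deviations for iterated processes

In this section $X$ is a single fractional Brownian motion in $\mathbb R^d$ of index $H$, with $dH<1$. After the preliminaries, §§2.2 and 2.3 give lower and upper bounds for the random measures
$$\nu_n^f=\int_{\mathbb R}f(u)\,\delta_{X(nu)}\,du,$$
where $f$ is a deterministic density. In §2.4 we make $f$ random and iterate. The parameter $n\ge1$ is real, $\|\cdot\|$ is the supremum norm, and $c,C$ denote positive constants.

### 2.1 Preliminaries

A *cell* is a cube of the grid $\delta\mathbb Z^d$, and $Q(x)$ is the cell containing $x$. Let $\Pi_\delta$ denote averaging over cells, for functions and for measures. A *$\delta$-step density* is a density that is constant on cells. Write $f^*$ for the symmetric decreasing rearrangement of $f$, and put
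$$\mu^\delta=(\Pi_\delta\mu)^*.$$

Let $\mathcal W$ be the cone of radial nonincreasing functions in $C_c$. Write $g\preceq h$ if $\langle W,g\rangle\le\langle W,h\rangle$ for all $W\in\mathcal W$. For a lower semicontinuous (l.s.c.) function $I:\mathcal M\to[0,\infty]$, set
$$I^\downarrow(g)=\min\{I(h):g\preceq h\}.$$
This is again l.s.c., since $\mathcal M$ is compact. If $I$ is also convex and not identically infinite, the minimax theorem gives
$$I^\downarrow(g)=\sup_{W\in\mathcal W}\Big\{\langle W,g\rangle-\max_{h}\big(\langle W,h\rangle-I(h)\big)\Big\}.\tag{2.1}$$

Fix $W\in\mathcal W$. Divide $\mathbb R^d$ into consecutive centered shells of volume $\delta^d$, the first being a ball, and let $w_j$ be the mean of $W$ on the $j$th shell. Only finitely many of these, $w_1,\dots,w_m$, are nonzero. If $Q_1,Q_2,\dots$ are the cells in decreasing order of $\mu$-mass, then
$$\langle W,\mu^\delta\rangle=\sum_{j\le m}w_j\,\mu(Q_j).\tag{2.2}$$
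For $\mathbf x=(x_1,\dots,x_m)$ put $W_{\mathbf x}=\max_jw_j1_{Q(x_j)}$.

**Lemma 2.1.** *Let $G$ be either $Y$ or a continuous centered Gaussian process with i.i.d. coordinates. For every measurable function $h$, every $\mathbf x$ and every $b\ge0$,*
$$E\exp\Big(b\int_0^TW_{\mathbf x}(G_s+h_s)\,ds\Big)\le E\exp\Big(b\int_0^TW(G_s)\,ds\Big).$$
*For $G=Y$ this also holds with $W_{\mathbf x}(|\cdot|)$ on the left and $W(\cdot/2)$ on the right.*

*Proof.* The Brascamp–Lieb–Luttinger inequality [2] states that, for $F_i\ge0$ and real $a_{ij}$, the integral $\int\prod_iF_i(\sum_ja_{ij}y_j)\,dy$ does not decrease when every $F_i$ is replaced by $F_i^*$. The values of $G$ at finitely many times are linear combinations of independent vectors with symmetric decreasing densities. Expanding the exponential therefore proves the assertion with $W_{\mathbf x}$ replaced by any $V\ge0$ with $V^*=W$. For the last statement, note that $V(|\cdot|)^*\le W(\cdot/2)$.

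Now $W_{\mathbf x}\le\sum w_j1_{Q_j'}$ for some distinct cells $Q'_j$. This sum is an average of functions $V$ with $V^*=W$: transfer the values of $W$ from the $j$th shell to $Q_j'$, and average over periodic translations inside each cell. Jensen's inequality finishes the proof. ∎

**Lemma 2.2.** *Let $(G_s)_{0\le s\le t}$, $t\le n$, be a measurable process. Suppose that, for $s<s'$, the conditional law of $G_{s'}$ given the past up to $s$ has a density $\varrho$ with $\|\nabla\varrho\|_1\le B(s'-s)^{-b}$. For $\gamma,M>0$ there is $\delta_0=\delta_0(B,b,d,\gamma,M)$ such that, for $\delta\le\delta_0$ and Borel $F$ with $\|F\|\le1$,*
$$P\Big[\Big|\int_0^t(F-\Pi_\delta F)(G_s)\,ds\Big|>\gamma n\Big]\le2e^{-Mn}.$$

*Proof.* Let $F'=F-\Pi_\delta F$. By the Poincaré inequality, $|\int F'\varrho|\le\|\varrho-\Pi_\delta\varrho\|_1\le C\delta\|\nabla\varrho\|_1$. Let $S_i$ be the integral of $F'(G_s)$ over $[i,i+1]\cap[0,t]$. Then $|S_i|\le2$. Given the past up to time $i$, its second moment is at most
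$$4\int_0^1\min(2,CB\delta s^{-b})\,ds,$$
which tends to zero with $\delta$. Take $\lambda=(M+2)/\gamma$. For small $\delta$, the conditional expectations of $e^{\pm\lambda S_i}$ are at most $e$. There are at most $2n$ terms, so Chebyshev's inequality gives the result. ∎

We use a white noise representation of $X$ that separates time scales. Let $\psi\ge0$ be smooth, nonzero and supported in $[-\frac12,\frac12]$, and let $\mathcal N$ be an $\mathbb R^d$-valued white noise on $\mathbb R\times(0,\infty)$. The process
$$X_t=\iint\Big[\psi\Big(\frac{t-u}r\Big)-\psi\Big(\frac{-u}r\Big)\Big]r^{H-1}\mathcal N(du,dr)\tag{2.3}$$
is centered Gaussian and $H$-self-similar, with stationary increments. After normalizing $\psi$, it is standard fractional Brownian motion. For $K\ge1$, let
$$\xi_t=\xi^K_t=\iint_{r\le K}\psi\Big(\frac{t-u}r\Big)r^{H-1}\mathcal N(du,dr),$$
and let $\eta=\eta^K$ be the part of (2.3) with $r>K$. Then
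$$X=\xi-\xi_0+\eta .$$
The process $\xi$ is stationary and continuous, its coordinates have variance $cK^{2H}$, and its restrictions to sets at mutual distance at least $K$ are independent. The process $\eta$ is smooth and independent of $\xi$, and $E|\eta_t^{(i)}|^2=C_iK^{2H-2i}$ for $i\ge1$.

The *blocks of length $T$* are the intervals $[i(T+K)+K,(i+1)(T+K)]$, $i\in\mathbb Z\setminus\{-1\}$. The restrictions of $\xi$ to the blocks, the variable $\xi_0$ and the process $\eta$ are independent.

**Lemma 2.3.**

*(i) For $\varepsilon>0$ and large $t$, $P[\sup_{|s|\le t}|\eta_s|\le\varepsilon]\ge\exp(-CtK^{H-1}/\varepsilon)$.*

*(ii) For $h\in W^{2,2}(\mathbb R;\mathbb R^d)$ let $\|h\|_K^2=K^{-2H-1}\int(|h|^2+K^4|h''|^2)$. If $F$ is a path functional with $|F|\le b$, and $0<\varepsilon\le1$, then*
$$\log Ee^{F(\xi+h)}\le\log Ee^{F(\xi)}+2\varepsilon b+C\|h\|_K^2/\varepsilon .$$

*(iii) For a bounded Borel set $S\subset\mathbb R$ let $D_K(S)=K^{-2H-1}\int_S(|\xi^K_s|^2+K^4|(\eta^K)''_s|^2)\,ds$. For every finite set $\mathcal K\subset\{1,2,4,\dots\}$,*
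$$E\exp\Big(c\sum_{K\in\mathcal K}D_K(S)\Big)\le e^{C|S|},$$
*where $c,C$ do not depend on $S$ or $\mathcal K$.*

*(iv) Let $u_1,\dots,u_m$ be distinct and nonzero, and let $\rho_j$ be the distance from $u_j$ to $\{0\}\cup\{u_i:i\ne j\}$. Then*
$$\operatorname{Var}\Big(\sum_j\lambda_j\cdot X_{u_j}\Big)\ge c\sum_j|\lambda_j|^2\rho_j^{2H}.$$
*In particular, given the other values, each coordinate of $X_{u_j}$ has conditional variance at least $c\rho_j^{2H}$.*

*Proof.* (i) The canonical metric of $\eta$ is at most $CK^{H-1}|s-s'|$. Thus its covering numbers on $[-t,t]$ are $O(tK^{H-1}/\varepsilon)$, and (i) is Talagrand's entropy lower bound for Gaussian small balls; see [14].

(ii) The spectral density of a coordinate of $\xi$ is a constant multiple of
$$\int_0^K|\hat\psi(r\lambda)|^2r^{2H}dr\ge c\min(K,|\lambda|^{-1})^{2H+1}\ge\frac{cK^{2H+1}}{1+K^4\lambda^4}.$$
So the Cameron–Martin norm of $h$ is at most $C\|h\|_K$. Apply the Cameron–Martin formula, and then Hölder's inequality with exponent $1+\varepsilon$ on $e^{F(\xi)}$.

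(iii) The sum is the squared norm of $\mathcal T\mathcal N$, for a linear operator $\mathcal T$ from $L^2(du\,dr)$ to a direct sum of copies of $L^2(S)$. Its mean is at most $C|S|\sum_KK^{-1}\le2C|S|$.

Take $v\in L^2(du\,dr)$, and let $v_i$ be its norm on the strip $2^{i-1}<r\le2^i$. Apply Young's inequality in $u$ and Cauchy–Schwarz in $r$. The two components of $\mathcal Tv$ belonging to $K=2^l$ then have norms at most
$$C\sum_{i\le l}2^{(i-l)(H+1/2)}v_i\qquad\text{and}\qquad C\sum_{i>l}2^{(l-i)(3/2-H)}v_i .$$
Both are convolutions with summable sequences. Hence the operator norm of $\mathcal T$ is bounded independently of $S$ and $\mathcal K$. If $\lambda_i$ are the eigenvalues of $\mathcal T^*\mathcal T$ and $c$ is small, the expectation equals $\prod(1-2c\lambda_i)^{-1/2}\le\exp(2c\sum\lambda_i)$.

(iv) The regions $\{r<\rho_j,\ |u-u_j|<r/2\}$ are disjoint. On the $j$th region, the kernel of the linear combination is $\lambda_j\psi((u_j-u)/r)r^{H-1}$. Integrate its square. ∎

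For $V\in C_0$ put
$$p_K(V,T)=\log E\exp\int_0^TV(\xi^K_s)\,ds,\qquad \Lambda^K(V)=K^{-2}p_K(V,K^2).$$
Inserting a gap of length $K$ shows that $p_K(V,\cdot)$ is additive up to an error $2K\|V\|$. It is therefore within $2K\|V\|$ of a linear function, and
$$|p_K(V,T)-T\Lambda^K(V)|\le4K\|V\|,\qquad T\le K^2.\tag{2.4}$$

The functionals $\Lambda^K$ are convex, monotone and $1$-Lipschitz, and they vanish at zero. Fix an infinite set $\mathcal D$ of powers of two along which they converge, uniformly on compact subsets of $C_0$, to a functional $\Lambda$. **From now on $K\in\mathcal D$.** We identify $\Lambda$ with the limit in (1.4) at the end of §2.3.

By Jensen's inequality $\Lambda^K(V)\ge EV(\xi_0^K)\to0$, so $\Lambda\ge0$. Also $\Lambda$ is translation invariant. Indeed, a constant function on $[0,K^2]$ has an extension with $\|h\|_K^2=o(K^2)$, and Lemma 2.3(ii) applies.

For a density $f$ on $\mathbb R$ put
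$$\Phi_f(V)=\int\Lambda(f(u)V)\,du,\qquad\Gamma_f(h)=\sup_{V\in C_c}\{\langle V,h\rangle-\Phi_f(V)\}.$$
These are unchanged if $f$ is replaced by an equimeasurable density. Since $\Phi_f$ is convex, monotone and $1$-Lipschitz, its subgradients lie in $\mathcal M$. Hence
$$\Phi_f(V)=\max_{h\in\mathcal M}\{\langle V,h\rangle-\Gamma_f(h)\}.\tag{2.5}$$

### 2.2 Proof of the lower bound

**Proposition 2.4.** *Suppose that $\Gamma=\Gamma_f(h)<\infty$. Let $\mathbf V\in(C_c)^m$ and $\gamma>0$. There are $R,\varepsilon,n_0$ such that, for $n\ge n_0$ and every density $f'$ with $\int_{-R}^R|f'-f|<\varepsilon$,*
$$P\big[|\langle\mathbf V,\nu_n^{f'}-h\rangle|<\gamma\big]\ge e^{-n(\Gamma+\gamma)}.$$

*Proof.* Put $y=\langle\mathbf V,h\rangle$ and $B=4(\Gamma+\gamma)/\gamma$. Choose $\varepsilon$ with $\varepsilon(1+B)\|\mathbf V\|<\gamma/16$. Choose a step density $g$ with bounded support and $\|g-f\|_1<\varepsilon$, and $R$ such that $g$ is supported in $[-R+1,R-1]$. Let $B_i$ be the blocks of length $K^2$, with left endpoints $s_i$, and set
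$$S_n=\frac1n\sum_ig(s_i/n)\int_{B_i}\mathbf V(\xi_s)\,ds .$$
The summands are independent, so
$$\frac1n\log Ee^{na\cdot S_n}\longrightarrow\Theta(a)=\frac K{K+1}\int\Lambda^K\big(g(u)\,a\cdot\mathbf V\big)\,du .$$
The function $\Theta$ is finite and smooth. By the Gärtner–Ellis theorem [7], $S_n$ satisfies the LDP with the Legendre transform $\Theta^*\ge0$ as rate function.

For large $K$ we have $\Theta(a)\ge\Phi_f(a\cdot\mathbf V)-\gamma/4$ whenever $|a|\le B$. By Fenchel duality,
$$\min_z\{\Theta^*(z)+B|z-y|\}=\max_{|a|\le B}\{a\cdot y-\Theta(a)\}\le\Gamma+\gamma/4 .$$
Thus some $z$ satisfies $|z-y|<\gamma/4$ and $\Theta^*(z)\le\Gamma+\gamma/4$.

Choose $\varepsilon'$ so that $\mathbf V$ varies by at most $\gamma/8$ over distances up to $2\varepsilon'$. Consider
$$\Omega_n=\Big\{|S_n-y|<\gamma/4,\ \ |\xi_0|\le\varepsilon',\ \ \sup_{|s|\le nR}|\eta_s|\le\varepsilon'\Big\}.$$
The three conditions are independent. By Lemma 2.3(i), $P[\Omega_n]\ge e^{-n(\Gamma+\gamma/2)}$ if first $K$ and then $n$ is taken large. On $\Omega_n$,
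$$\Big|\int_{-R}^Rf'(u)\mathbf V(X_{nu})\,du-S_n\Big|\le(2\varepsilon+2/K)\|\mathbf V\|+\gamma/8\le\gamma/2 .$$

For $|u|>R$ and large $n$, the variable $\xi_{nu}$ is independent of $(S_n,\xi_0,\eta)$. Hence $E[|\mathbf V(X_{nu})|\mid\Omega_n]\le CK^{-dH}\|\mathbf V\|_1$. For large $K$, Markov's inequality shows that the integral over $|u|>R$ has norm less than $\gamma/4$ with conditional probability at least $1/2$. ∎

Taking $f=1_{[0,1]}$ and using (2.5), we obtain
$$\Lambda(V)\le\liminf_{t\to\infty}\frac1t\log E\exp\int_0^tV(X_s)\,ds.\tag{2.6}$$
A centered Gaussian density is largest at the origin. Comparing moments, we see that the expectation in (2.6) is at most $E\exp(\|V\|_1L^X(0,t))$. By (1.2) and scaling,
$$\Lambda(V)\le\sup_{a\ge0}\{a\|V\|_1-\theta a^{1/(dH)}\}=c_\theta\|V\|_1^p,\qquad p=\frac1{1-dH}>1.\tag{2.7}$$

### 2.3 Proof of the upper bound

We begin with the rearranged measure.

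**Proposition 2.5.** *Let $W\in\mathcal W$ and $\delta,\delta',\gamma>0$. For large $n$, uniformly over all $\delta'$-step densities $f$,*
$$E\exp\big(n\langle W,(\nu_n^f)^\delta\rangle\big)\le e^{n(\Phi_f(W)+\gamma)}.$$

*Proof.* We locate the heavy cells by sampling. Let $m$ be as in (2.2). Choose $u_1,\dots,u_m$ independently of each other and of $X$, with law $f$, any missing mass being placed at $0$. Put $\mathbf x=(X_{nu_j})_j$, and let $Q_j$ be the cells in decreasing order of $\nu_n^f$-mass.

Fix $\varepsilon\in(0,1)$. Given $X$, with probability at least $\varepsilon^m$ we have $x_j\in Q_j$ for every $j\le m$ such that $\nu_n^f(Q_j)\ge\varepsilon$. By (2.2),
$$E\exp\big(n\langle W,(\nu_n^f)^\delta\rangle\big)\le\varepsilon^{-m}e^{nm\varepsilon\|W\|}\sup_{u_1,\dots,u_m}E\exp\int f(s/n)W_{\mathbf x}(X_s)\,ds .$$

Fix the $u_j$. Keep those blocks of length $K^2$ that lie in one cell of the grid $n\delta'\mathbb Z$ and are at distance at least $K$ from all the points $nu_j$. For large $n$, the integral of $f(s/n)$ outside these blocks is at most $2n/K$, uniformly in $f$ and the $u_j$. Condition on $\eta,\xi_0,\xi_{nu_1},\dots,\xi_{nu_m}$. This fixes $\mathbf x$ and does not change the law of $\xi$ on the retained blocks. Lemma 2.1, applied to each block, bounds the last expectation by
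$$\exp\Big(2n\|W\|/K+n\int\Lambda^K(f(u)W)\,du\Big).$$

For $a>0$, convexity shows that the set $\{f\le a\}$ contributes at most $\Lambda^K(aW)/a$ to the integral. As $K\to\infty$ this tends to $\Lambda(aW)/a\le Ca^{p-1}$. The set $\{f>a\}$ has measure at most $1/a$, and the integrand converges uniformly there because $f\le1/\delta'$. Take $\varepsilon$ and $a$ small, and then $K$ large. ∎

For a general test function, rearrangement loses too much. Instead we remove $\eta$ on each block, at the price of a penalty.

**Lemma 2.6.** *Let $V_0\in C_c$ and $b_0,\gamma>0$. There are $M\ge1/\gamma$, $\lambda$ and $K_0$ with the following property. If $K\ge K_0$, $T=MK$, $V=bV_0$ with $0\le b\le b_0$, and $h\in C^2([0,T];\mathbb R^d)$, then*
$$\log E\exp\int_0^T\Big[V(\xi_s+h_s)-\lambda K^{-2H-1}\big(|\xi_s|^2+K^4|h_s''|^2\big)\Big]ds\le T(\Lambda(V)+\gamma).$$

*Proof.* Let $v=\max(1,b_0\|V_0\|)$ and $M=\max(1,16v/\gamma)$. Let $\varepsilon\le1/2$, to be fixed below, and put $\lambda=9vM^4\varepsilon^{-4}$. Write $N=K^{H+1/2}$ and $g(s)=h(Ks)/N$ for $0\le s\le M$. The penalty on $h$ equals $\lambda K\int_0^M|g''|^2$.

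If $\int|g''|^2>\varepsilon^4/(9M^3)$, this penalty exceeds $vT$, and the left side is negative. Otherwise, $g$ is within $\varepsilon^2/3$ of its tangent line $g_0$ at zero. There are two cases.

Suppose that $\sup|g_0|>\varepsilon$. If the set $\{|g_0|\le\varepsilon^2\}$ is nonempty, then $|g_0'|\ge\varepsilon/(2M)$, so this set has length at most $4\varepsilon M$. For large $K$, the support of $V$ lies in the ball of radius $\varepsilon^2N/3$. When $|g_0(s/K)|>\varepsilon^2$, the condition $V(\xi_s+h_s)\ne0$ therefore forces $|\xi_s|\ge\varepsilon^2N/3$. At such times the penalty on $\xi_s$ is at least $v$. The left side is thus at most $4\varepsilon vT$.

Suppose that $\sup|g_0|\le\varepsilon$. Then $g$ extends to $\mathbb R$ with $W^{2,2}$ norm at most $C_M\varepsilon$. The corresponding extension of $h$ satisfies $\|h\|_K^2\le C_M\varepsilon^2T$. Drop the penalty. By Lemma 2.3(ii) and (2.4), the left side is at most
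$$T\big(\Lambda^K(V)+\gamma/4+2\varepsilon v+C_M\varepsilon\big).$$

Since $\Lambda\ge0$, it remains to take $\varepsilon$ small and then $K_0$ large. ∎

**Proposition 2.7.** *Let $V\in C_c$ and $\delta',\gamma>0$. For large $n$, uniformly over all $\delta'$-step densities $f$,*
$$E\exp\big(n\langle V,\nu_n^f\rangle\big)\le e^{n(\Phi_f(V)+\gamma)}.$$

*Proof.* Assume first that the nonzero values of $f$ exceed a fixed $a>0$. The set $S=\{s:f(s/n)>0\}$ is then a union of at most $1/(a\delta')$ intervals, and $|S|\le n/a$. The variable $F=n\langle V,\nu_n^f\rangle$ is bounded by $v|S|$, where $v=\|V\|/\delta'$. Take $M,\lambda,K_0$ from Lemma 2.6, applied with $V_0=V$, $b_0=1/\delta'$ and a small error $\varepsilon$ in place of $\gamma$.

The penalty cannot be large at many scales at once. Fix a finite set $\mathcal K\subset\mathcal D\cap[K_0,\infty)$. By Lemma 2.3(iii),
$$P\big[\lambda D_K(S)>\varepsilon|S|\text{ for all }K\in\mathcal K\big]\le\exp\big((C-c\varepsilon\,\#\mathcal K/\lambda)|S|\big)\le e^{-v|S|},$$
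provided $\#\mathcal K$ is large enough. Consequently,
$$Ee^F\le1+e^{\varepsilon|S|}\sum_{K\in\mathcal K}Ee^{F-\lambda D_K(S)}.$$

Fix $K\in\mathcal K$. Keep the blocks of length $MK$ that lie in $S$ and in one cell of the grid $n\delta'\mathbb Z$. They cover $S$ up to measure $\varepsilon|S|+O(1)$. Condition on $\eta$ and $\xi_0$, and apply Lemma 2.6 on each block with $h=\eta-\xi_0$. This gives
$$\log Ee^{F-\lambda D_K(S)}\le n\Phi_f(V)+(1+v)\varepsilon|S|+O(1).$$
As $\varepsilon$ is arbitrary, the first case is proved.

In general write $f=f_1+f_2$, where $f_2=f1_{\{f\le a\}}$. Apply Hölder's inequality with exponents $q=1+\varepsilon$ and $q'=q/\varepsilon$. The first case handles $f_1$, and $q^{-1}\Phi_{f_1}(qV)\le\Phi_f(V)+\varepsilon\|V\|$.

For $f_2$, fix $\delta>0$. By (2.2) there is $W\in\mathcal W$ with $q'\langle|V|,\mu\rangle\le\langle W,\mu^\delta\rangle$ for all $\mu$. Proposition 2.5 applies, and (2.7) gives $\Phi_{f_2}(W)\le c_\theta\|W\|_1^pa^{p-1}$. Take $\varepsilon$ small and then $a$ small. ∎

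With $f=1_{[0,1]}$, Proposition 2.7 and (2.6) show that the limit in (1.4) exists and equals $\Lambda$.

### 2.4 Iteration

**Definition.** Let $I:\mathcal M\to[0,\infty]$ be l.s.c. and finite only on densities. A family $(\mu_n)$ of random probability measures is *regular with rate $I$* if the following hold.

**(a)** If $I(f)<\infty$, there is a density $\tilde f$, equimeasurable with $f$, such that $\liminf n^{-1}\log P[\mu_n\in O]\ge-I(f)$ for every neighborhood $O$ of $\tilde f$.

**(b)** For every $\delta>0$, the family $(\mu_n^\delta)$ satisfies the large deviation upper bound in $\mathcal M$, with speed $n$ and rate $I^\downarrow$.

**(c)** For all $\gamma,M>0$, every sufficiently small $\delta$ satisfies
$$\limsup_{n\to\infty}\frac1n\log\sup_{\|F\|\le1}P\big[|\langle F-\Pi_\delta F,\mu_n\rangle|>\gamma\big]\le-M,$$
where the supremum is over Borel functions.

**(d)** The radius $R_n$ of the smallest centered ball supporting $\mu_n$ satisfies $ER_n^c\le Cn^C$ for some $c,C>0$.

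Put $U^n_0(s)=U_s$ for the stable clocks, and $U_0^n(s)=s/n$ for the deterministic clock.

**Lemma 2.8.** *The measures $\mu_n=n^{-1}\int_0^n\delta_{U_0^n(s)}\,ds$ are regular with rate $J_0$.*

*Proof.* For the deterministic clock $\mu_n=1_{[0,1]}$, and (a)–(d) are immediate. Consider a stable clock. Property (d) holds for any $c<\alpha$. Property (c) is Lemma 2.2 for $Y$, applied to $F$ or to $F(|\cdot|)$.

We use the Donsker–Varadhan theorem [9, 10]: the normalized occupation measures of $Y$ satisfy the LDP in $\mathcal M$, with the convex l.s.c. rate function $\mathcal E(\sqrt f)$. This gives (a) for $U=Y$. For $U=|Y|$, apply it at $g(u)=\frac12f^*(u/2)$. The Pólya–Szegő inequality gives $\mathcal E(\sqrt g)\le J_0(f)$, and the image of $g$ under $|\cdot|$ is equimeasurable with $f$.

For (b), fix $W\in\mathcal W$. Varadhan's lemma gives
$$\lim_{t\to\infty}\frac1t\log E\exp\int_0^tW(Y_s/\sigma)\,ds=\lambda(W):=\max_f\{\langle W,f\rangle-J_0(f)\}.$$
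Let $m$ and $Q_j$ be as in (2.2) for $\mu_n$, and let $\varepsilon\in(0,1)$. Sample independent uniform times $s_1,\dots,s_m\in[0,n]$. Given $Y$, the following has probability at least $\varepsilon^m$: for each $j\le m$ with $\mu_n(Q_j)\ge\varepsilon$, the time $s_j$ falls in the first $\varepsilon n$ units of time that $U$ spends in $Q_j$. Put
$$V_s=\max_{j:\,s_j\le s}w_j1_{Q(U_{s_j})},$$
with $V_s=0$ before the first sampled time. Then
$$E\exp\big(n\langle W,\mu_n^\delta\rangle\big)\le\varepsilon^{-m}e^{nm\varepsilon\|W\|}\sup_{s_1,\dots,s_m}E\exp\int_0^nV_s(U_s)\,ds .$$
The potential $V_s$ is adapted and changes at most $m$ times. By the Markov property at the times $s_j$ and Lemma 2.1, the last expectation is at most $C_\varepsilon e^{n(\lambda(W)+\varepsilon)}$. Let $\varepsilon\to0$. Chebyshev's inequality, the compactness of $\mathcal M$ and (2.1) now give (b). ∎

**Proposition 2.9.** *Let $(\mu_n)$ be regular on $\mathbb R$ with rate $I$, and independent of $X$. Let $\nu_n$ be the image of $\mu_n$ under $u\mapsto X(nu)$. Then $(\nu_n)$ satisfies the LDP in $\mathcal M$ with speed $n$ and rate*
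$$I'(h)=\inf_f\{I(f)+\Gamma_f(h)\},$$
*and it is regular with rate $I'$.*

*Proof. Step 1: approximation.* For $\delta'\le1$ put $f_n=\Pi_{\delta'}\mu_n$ and $\tilde\nu_n=\nu_n^{f_n}$. Both $\nu_n$ and $\tilde\nu_n$ are supported in the ball of radius $\sup_{|u|\le n(R_n+1)}|X_u|$. By self-similarity this radius satisfies the bound in (d).

Condition on $X$ and apply (c) to $u\mapsto F(X_{nu})$. Given $\gamma$ and $M$, we obtain, for small $\delta'$ and large $n$,
$$\sup_{\|F\|\le1}P\big[|\langle F,\nu_n-\tilde\nu_n\rangle|>\gamma\big]\le e^{-Mn}.\tag{2.8}$$
For fixed $W\in\mathcal W$ and $\delta$, we have in the same sense
$$P\big[|\langle W,\nu_n^\delta-\tilde\nu_n^\delta\rangle|>\gamma\big]\le e^{-Mn}.\tag{2.9}$$
Indeed, by (2.2) the difference is at most $C\max_Q|\nu_n(Q)-\tilde\nu_n(Q)|$. Choose $B$ so that the radius exceeds $e^{Bn}$ with probability at most $e^{-(M+1)n}$. Then apply (2.8), with $M+dB+1$ in place of $M$, to each cell meeting the ball of radius $e^{Bn}$.

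*Step 2: property (c).* By (2.8) it suffices to treat $\nu_n^f$, uniformly over $\delta'$-step densities $f$, with $\delta'$ fixed. Let $\phi$ be the generalized inverse of $t\mapsto\int_0^tf(s/n)\,ds$. Then $\phi(s')-\phi(s)\ge\delta'(s'-s)$. By Lemma 2.3(iv), the process $X\circ\phi$ satisfies the hypothesis of Lemma 2.2, with $b=H$ and $B=C(\delta')^{-H}$. This handles the part of $f$ on the positive half-line. The negative half-line is treated in the same way.

*Step 3: the lower bound.* Suppose that $I(f)+\Gamma_f(h)<\infty$, and take $\tilde f$ from (a). Given $\mathbf V$ and $\gamma$, take $R,\varepsilon$ from Proposition 2.4 for $\tilde f$. For small $\delta'$, the set
$$\Big\{\mu:\int_{-R}^R|\Pi_{\delta'}\mu-\tilde f|<\varepsilon\Big\}$$
contains a neighborhood of $\tilde f$. Conditioning on $\mu_n$ gives
$$\liminf\frac1n\log P\big[|\langle\mathbf V,\tilde\nu_n-h\rangle|<\gamma\big]\ge-I(f)-\Gamma_f(h)-\gamma .$$
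By (2.8) with $M$ large, $\liminf n^{-1}\log P[\nu_n\in O]\ge-I'(h)$ for every neighborhood $O$ of $h$.

*Step 4: the two upper bounds.* We treat two cases together. In the first, $\mathcal V=C_c$ and $T\nu=\nu$. In the second, $\mathcal V=\mathcal W$ and $T\nu=\nu^\delta$. Fix $h\in\mathcal M$ and a number $b>0$ with
$$b<\inf_f\Big\{I(f)+\sup_{V\in\mathcal V}\big(\langle V,h\rangle-\Phi_f(V)\big)\Big\}.\tag{2.10}$$

Let $\mathcal S$ be the compact set of vague limits $g$ of symmetric decreasing densities such that $I^\downarrow(g)\le b$. For $g\in\mathcal S$ there is a density $f\succeq g$ with $I(f)=I^\downarrow(g)$. Thus $g$ has no atom at zero, and it is a symmetric decreasing density. For $a>0$ the set $\{g>a\}$ is a centered interval, so
$$\int(g-a)^+\le\int_{\{g>a\}}(f-a)\le\int(f-a)^+ .$$
The function $x\mapsto\Lambda(xV)$ is convex, nonnegative and $o(x)$ at zero. It is therefore a positive mixture of the functions $(x-a)^+$, and $\Phi_g\le\Phi_f$. By (2.10), some $V\in\mathcal V$ satisfies
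$$I^\downarrow(g)+\langle V,h\rangle-\Phi_g(V)>b.\tag{2.11}$$

The map $g\mapsto\Phi_g(V)$ is vaguely continuous on symmetric decreasing densities. Indeed, in this class vague convergence implies convergence almost everywhere and in $L^1_{\rm loc}$. Moreover $g(u)\le1/(2|u|)$, so by (2.7) the region $|u|>R$ contributes at most $CR^{1-p}$.

Thus (2.11) is an open condition on $g\in\mathcal S$. By compactness there are $V_1,\dots,V_m\in\mathcal V$, one of them zero, such that
$$I^\downarrow(g)+\Psi(g)\ge b,\qquad\text{where }\Psi(g)=\max_i\{\langle V_i,h\rangle-\Phi_g(V_i)\},\tag{2.12}$$
for all symmetric decreasing densities $g$.

Let $O=\{\nu:|\langle V_i,\nu-h\rangle|<\gamma\text{ for all }i\}$. Choose $\delta'$ so that (2.8) or (2.9) holds for each $V_i$, with $M=b$. Given $\mu_n$, use Chebyshev's inequality for the index attaining $\Psi(f_n)$, together with Proposition 2.7 or 2.5. Since $\Psi(f_n)=\Psi(\mu_n^{\delta'})$,
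$$P[T\nu_n\in O]\le me^{-bn}+e^{3\gamma n}E\exp\big(-n\Psi(\mu_n^{\delta'})\big).$$
The function $\Psi$ is bounded and continuous on the compact set of symmetric decreasing densities bounded by $1/\delta'$. By (b), (2.12) and Varadhan's upper bound, the last expectation is at most $e^{-bn+o(n)}$.

Since $\mathcal M$ is compact, $T\nu_n$ satisfies the upper bound with the right side of (2.10) as rate. In the first case this rate is $I'$. The local bounds of Steps 3 and 4 agree, so $I'$ is l.s.c. and the LDP holds. In the second case the rate is $(I')^\downarrow$, by (2.1) and (2.5). This proves (a) and (b).

*Step 5: absolute continuity.* Let $N$ be a compact Lebesgue null set and let $a>0$. Take $0\le V\le a$ with $V=a$ on $N$ and $\|V\|_1\to0$. By (2.7) and dominated convergence, $\Phi_f(V)\to0$. Hence $\Gamma_f(h)\ge a\,h(N)$ for every $a$, and $I'$ is finite only on densities. ∎

Define $U_j^n(s)=X_j(nU_{j-1}^n(s))$. By Lemma 2.8 and Proposition 2.9, the normalized occupation measures of $U_k^n$ on $[0,n]$ are regular with rate $J$ and satisfy the LDP in $\mathcal M$. By self-similarity,
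$$\big(U_k^n(ns)\big)_{s\le1}\overset{(d)}=\big(n^\tau Z_s\big)_{s\le1}.\tag{2.13}$$

## 3. Local time of iterated processes

In §3.1 we strengthen the topology and prove Theorem 1.2. Section 3.2 gives the tail probabilities. The LILs are proved in §§3.3 and 3.4, and the constant (1.3) is computed in §3.5.

### 3.1 Preliminaries

Fix $\gamma\in(0,1)$ so small that $\beta=H_k(d+2\gamma)$ and $\beta'=\kappa(d+2\gamma)$ are both less than one. Put
$$\|h\|_*=\|h\|+\sup_{0<|x-y|\le1}\frac{|h(x)-h(y)|}{|x-y|^{\gamma/2}} .$$

**Lemma 3.1.** *The process $Z$ has a jointly continuous local time. For every $M$ there is $B$ such that $P[\|\ell_n\|_*>B]\le e^{-Mn}$ for large $n$.*

*Proof.* Let $m$ be even with $n\le m\le3n$. Let $0=s_0<s_1<\dots<s_m\le n$ and $\Delta_j=s_j-s_{j-1}$. Put $u_j^i=nU_i^n(s_j)$, and let $e_j^i$ be the distance from $u^i_j$ to $\{0,u_1^i,\dots,u_{j-1}^i\}$.

Condition on $U^n_{k-1}$. Write $u_j,e_j$ for $u_j^{k-1},e_j^{k-1}$, and put $\mathcal Q(\lambda)=\operatorname{Var}(\sum\lambda_j\cdot X_k(u_j))$. We claim that, for $\zeta\in\{0,\gamma\}$,
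$$\int_{(\mathbb R^d)^m}\prod_j|\lambda_j|^\zeta\,e^{-\mathcal Q(\lambda)/2}\,d\lambda\le C^m\prod_j(1\wedge e_j)^{-\beta}.\tag{3.1}$$
Lemma 2.3(iv) gives $\prod|\lambda_j|^\zeta e^{-\mathcal Q/4}\le C^m\prod\rho_j^{-H_k\zeta}$. Writing the covariance determinant as a product of conditional variances, it also gives $\int e^{-\mathcal Q/4}d\lambda\le C^m\prod e_j^{-dH_k}$.

Let $g_1,\dots,g_m$ be the gaps between neighbors in $\{0,u_1,\dots,u_m\}$. Each $\rho_j$ is a gap, and each gap is used at most twice. Hence $\prod(1\wedge\rho_j)\ge\prod(1\wedge g_j)^2$. Now insert the points in the order of their indices. The $j$th insertion multiplies the product of the truncated gaps by at least $(1\wedge e_j)/2$. So $\prod(1\wedge g_j)\ge2^{-m}\prod(1\wedge e_j)$, and (3.1) follows.

Next we integrate out the inner processes. Let $1\le i<k$. Given $U_{i-1}^n$ and $u_1^i,\dots,u^i_{j-1}$, the density of $u_j^i$ is at most $Cn^{-1}(e_j^{i-1})^{-H_i}$. Since $j\le3n$, the conditional probability that $e_j^i\le r$ is at most $Cr(e_j^{i-1})^{-H_i}$. Therefore, for $0<b<1$,
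$$E\big[(1\wedge e_j^i)^{-b}\mid U_{i-1}^n,u_1^i,\dots,u_{j-1}^i\big]\le C(1\wedge e_j^{i-1})^{-bH_i}.$$
For a stable clock the same bound holds at $i=0$, conditionally on the past of $Y$, with $\Delta_j$ in place of $e_j^{-1}$. For the deterministic clock, $e_j^0=\Delta_j$. Integrating successively in $j=m,\dots,1$ at each level, we find that the expectation of (3.1) is at most
$$C^m\prod_j(1\wedge\Delta_j)^{-\beta'}.\tag{3.2}$$

For fixed $n$, this bound holds for every even $m$, with a constant depending on $m$. Its integral over ordered times in an interval of length $l\le1$ is $O(l^{(1-\beta')m})$. Berman's Fourier method and Kolmogorov's criterion [11] now give a jointly continuous local time, together with the Fourier formulas for its moments.

By (2.13), we may regard $\ell_n$ as the normalized occupation density of $U_k^n$ on $[0,n]$. The Fourier formulas, the bound $|e^{i\lambda\cdot x}-e^{i\lambda\cdot y}|\le2|\lambda|^\gamma|x-y|^\gamma$ and (3.2) give
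$$E\ell_n(x)^m+\frac{E|\ell_n(x)-\ell_n(y)|^m}{|x-y|^{\gamma m}}\le C^m\frac{m!}{n^m}\,e^n\Big(\int_0^\infty e^{-s}(1\wedge s)^{-\beta'}ds\Big)^m\le C_1^m .$$
For $m\ge4d/\gamma$, dyadic chaining on a cube of fixed size bounds the $L^m$ norm of the $(\gamma/2)$-Hölder norm of $\ell_n$ by $C\sum_{i\ge0}2^{i(d/m-\gamma/2)}\le C_2$. This is uniform in $n$ and in the position of the cube.

By (d), choose $R$ so that the support of $\ell_n$ lies in the ball of radius $e^{Rn}$, except with probability $e^{-(M+1)n}$. Then
$$P[\|\ell_n\|_*>B]\le e^{-(M+1)n}+Ce^{dRn}(C/B)^m,$$
and it suffices to take $B$ large. ∎

*Proof of Theorem 1.2.* The sets $\{h\in\mathcal C:\|h\|_*\le B\}$ are compact, so $(\ell_n)$ is exponentially tight in $\mathcal C$. The injection $\mathcal C\to\mathcal M$ is continuous. The inverse contraction principle [7, Theorem 4.2.4] transfers the LDP of §2.4 to $\mathcal C$. It also shows that $J$ is good, and infinite outside $\mathcal C$. ∎

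Write $h^{(a)}(x)=a^dh(ax)$. Since $\ell_n^{(a)}=\ell_{na^{-1/\tau}}$, uniqueness of the rate function gives
$$J(h^{(a)})=a^{1/\tau}J(h).\tag{3.3}$$

### 3.2 Tail probabilities

*Proof of (1.6).* The norm $\|\cdot\|_q$ is l.s.c. on $\mathcal C$. Lemma 3.1 and the large deviation lower bound show that $J(h)\ge2$ when $\|h\|_q$ is large. So $A_q<\infty$.

The small ball estimate $P[\sup_{s\le t}|X_j(s)|\le1]\ge e^{-Ct}$ for large $t$ [14] shows that $\Lambda_j(V)>0$ for some $V$. By (2.5), every nonzero density $f$ then admits $h\ne0$ with $\Gamma^j_f(h)<\infty$. By induction, $J$ is finite at some $h\neq0$, and (3.3) gives $A_q>0$.

Since $\|h^{(a)}\|_q=a^{d_q}\|h\|_q$, (3.3) also yields
$$\inf\{J(h):\|h\|_q\ge b\}=\inf\{J(h):\|h\|_q>b\}=\omega(b):=(b/A_q)^{1/(\tau d_q)} .$$
Theorem 1.2 gives $\liminf n^{-1}\log P[\|\ell_n\|_q>b]\ge-\omega(b)$.

For the upper bound, take $B$ from Lemma 3.1 with $M=\omega(b)$. On the event $\{\|\ell_n\|_*\le B\}$,
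$$\|\ell_n-\Pi_\delta\ell_n\|_\infty\le CB\delta^{\gamma/2},\qquad\|\ell_n-\Pi_\delta\ell_n\|_1\le2 .$$
For small $\delta$, it follows on this event that $\|\ell_n\|_q\ge b$ implies $\|\ell_n^\delta\|_q\ge b-\varepsilon$.

The functions $\ell_n^\delta$ lie in the compact set of symmetric decreasing densities that are constant on the shells of §2.1. The $L^q$ norm is vaguely continuous on this set, because the value on the $j$th shell is at most $1/(j\delta^d)$. For such $g$, the relation $g\preceq h$ implies $\|g\|_q\le\|h\|_q$, as in Step 4 above. Property (b) therefore gives
$$\limsup n^{-1}\log P[\|\ell_n\|_q\ge b]\le-\omega(b-\varepsilon).$$
Let $\varepsilon\to0$ and use $\|\ell_n\|_q=n^{-\tau d_q}\|L(\cdot,1)\|_q$. This proves (1.6).

Finally, $J$ is translation invariant because $\Lambda_k$ is. Hence
$$A_\infty=\max\{h(0):J(h)\le1\}.\tag{3.4}$$
The statement for $L(0,1)$ now follows from Theorem 1.2 and (3.3). ∎

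*Proof of Corollary 1.5.* Take $Z=X$, so that $\tau=H$. Put $s=1/(Hd_p)$ and $c_0=A_p^{-s}$. Since $s/p=1/(dH(p-1))$, the limit exists by (1.6) and equals $-c_0$. It remains to show that $K(H,d,p)=pc_0$.

The mutual intersection local time is $\mathcal I=\int\prod_{j\le p}L_j(x,1)\,dx$, where the $L_j$ are independent copies of $L^X$. By Hölder's inequality and the inequality of arithmetic and geometric means,
$$p\,\mathcal I^{s/p}\le\sum_j\|L_j(\cdot,1)\|_p^s .$$
By (1.6), each summand has exponential moments of all orders less than $c_0$. Thus $K(H,d,p)\ge pc_0$.

Conversely, the functional $\int\prod h_j$ is l.s.c. on $\mathcal C^p$. Apply the lower bound of Theorem 1.2 to $p$ independent copies, at a point $(h,\dots,h)$ with $\|h\|_p>1$. This gives $K(H,d,p)\le pJ(h)$, and the infimum of the right side over such $h$ is $pc_0$. ∎

### 3.3 On upper-upper classes

We prove that all limit points in Theorem 1.3 lie in $\mathcal L=\{J\le1\}$, and the upper bound in (1.7).

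By self-similarity, $h_t$ has the law of $\ell_{\log\log t}$. Let $t_l=\exp(l/\log l)$. Then $t_{l+1}/t_l\to1$ and $\log\log t_l\sim\log l$. Since $J$ is good, its infimum outside an open neighborhood of $\mathcal L$ exceeds one. Theorem 1.2 and the Borel–Cantelli lemma show that $h_{t_l}$ approaches the compact set $\mathcal L$ almost surely.

For $t_l\le t\le t_{l+1}$,
$$t^{-1}r(t)^dL(r(t)x,t_l)\le h_t(x)\le t^{-1}r(t)^dL(r(t)x,t_{l+1}).$$
The two bounds differ from $h_{t_l}$ and $h_{t_{l+1}}$ by factors and dilations tending to one. Every sequence $t\to\infty$ therefore has a subsequence along which they converge to some $g\le g'$ in $\mathcal L$. Their integrals differ by $(t_{l+1}-t_l)/t\to0$, so $g=g'$ by Fatou's lemma. Hence $h_t\to g$ along that subsequence.

In the same way, (1.6) gives $\limsup_l\|h_{t_l}\|_q\le A_q$ almost surely. The upper bound in (1.7) follows because $L$ is nondecreasing in time.

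### 3.4 On upper-lower classes

We show that every $h$ with $J(h)<1$ is almost surely a limit point. By §3.3 it suffices to do this in the vague topology.

Now take $t_l=\exp(l\log^2l)$. Both $t_{l-1}/t_l$ and $t_l/t_{l+1}$ are at most $\varepsilon_l=\exp(-\log^2l)$. For $s\in[t_{l-1},t_l]$, define $U^{[l]}_s$ in the same way as $U_s$, with $Y_s-Y_{t_{l-1}}$ in place of $Y_s$. Put
$$\kappa_j=H_0\cdots H_j,\qquad r_{j,l}=(t_lt_{l+1})^{\kappa_{j-1}/2}.$$
Let $X_j^{[l]}$ be the part of the integral (2.3) for $X_j$ with $r_{j,l-1}<r\le r_{j,l}$. The processes
$$Z^{[l]}_s=X_k^{[l]}\circ\cdots\circ X_1^{[l]}(U^{[l]}_s),\qquad t_{l-1}\le s\le t_l,$$
are independent for different $l$.

The variance bounds for $\xi$ and $\eta$ give
$$E|X_j(u)-X_j^{[l]}(u')|^2\le C\big(|u-u'|^{2H_j}+r_{j,l-1}^{2H_j}+u^2r_{j,l}^{2H_j-2}\big).$$
Also $|U_s-U_s^{[l]}|\le|Y_{t_{l-1}}|$ for a stable clock, and the difference is zero for the deterministic one. Fix $0<c<\min(1,\alpha)$. Induction on $j$, with Jensen's inequality, gives $c'>0$ such that
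$$E|Z_s-Z_s^{[l]}|^c\le Ct_l^{c\kappa}\varepsilon_l^{c'},\qquad t_{l-1}\le s\le t_l .$$

Let $\mathbf V$ be a finite vector of Lipschitz functions with compact support, and put
$$S_l=\frac1{t_l}\int_{t_{l-1}}^{t_l}\mathbf V\big(Z_s^{[l]}/r(t_l)\big)\,ds .$$
Since $|\mathbf V(x)-\mathbf V(y)|\le C|x-y|^c$,
$$\sum_lE|S_l-\langle\mathbf V,h_{t_l}\rangle|\le C\sum_l\big(\varepsilon_l+(\log l)^{c\tau}\varepsilon_l^{c'}\big)<\infty.\tag{3.5}$$

As $J(h)<1$, Theorem 1.2 gives $\sum_lP[|\langle\mathbf V,h_{t_l}-h\rangle|<\varepsilon]=\infty$ for every $\varepsilon>0$. By (3.5), the probabilities of the independent events $\{|S_l-\langle\mathbf V,h\rangle|<2\varepsilon\}$ also have infinite sum. Infinitely many of these events occur almost surely. Using (3.5) again, $|\langle\mathbf V,h_{t_l}-h\rangle|<3\varepsilon$ infinitely often. Countably many choices of $\mathbf V$ and $\varepsilon$ show that $h$ is almost surely a limit point.

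By (3.3), the set $\{J<1\}$ is dense in $\mathcal L$. Taking a countable dense subset proves Theorem 1.3.

The lower bound in (1.7) follows from Theorem 1.3 and the lower semicontinuity of the norm. The statement for $L(0,t)$ follows from Theorem 1.3 and (3.4). This completes the proof of Theorem 1.4 and of the first part of Theorem 1.1. ∎

### 3.5 The constant

It remains to prove (1.3). Let $k=d=1$ and $p=1/(1-H)$. Since $H<\alpha$, the Sobolev embedding shows that $\mathcal E(\sqrt f)<\infty$ implies $f\in L^p$. We claim that, for every nonzero density $f\in L^p$ and $b>0$,
$$\inf\{\Gamma_f(h):h\in\mathcal C,\ h(0)\ge b\}=\theta\,(b/\|f\|_p)^{1/H}.\tag{3.6}$$

Let $V$ run through $c$ times an approximate identity. Then (2.7) gives
$$\Gamma_f(h)\ge\sup_{c\ge0}\{cb-c_\theta c^p\|f\|_p^p\}=\theta\,(b/\|f\|_p)^{1/H}.$$

For the converse, apply our results with the deterministic clock, for which the rate function is $I=\Gamma_{1_{[0,1]}}$. By (1.2), (1.6), (3.3) and (3.4), there is a bounded $g\in\mathcal C$ with $g(0)=1$ and $I(g)=\theta$. Moreover $I(g^{(a)})=\theta a^{1/H}$, where $g^{(0)}=0$. Put
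$$a(u)=\frac{b\,f(u)^{p-1}}{\|f\|_p^p},\qquad h=\int f(u)\,g^{(a(u))}\,du .$$
By dominated convergence $h\in\mathcal C$, and $h(0)=b$. For every $V$ and $u$,
$$f(u)\langle V,g^{(a(u))}\rangle-\Lambda(f(u)V)\le\theta\,a(u)^{1/H}.$$
Integrating in $u$ gives $\Gamma_f(h)\le\theta(b/\|f\|_p)^{1/H}$. This proves (3.6).

By dilation, the infimum of $\mathcal E(\sqrt f)$ over densities with $\|f\|_p=a^H$ is $Ga^\alpha$. Hence (1.5) and (3.6) give
$$\inf_{h(0)\ge b}J(h)=\inf_{a>0}\Big\{\sigma^{-\alpha}Ga^\alpha+\frac{\theta b^{1/H}}a\Big\}=(1+\alpha)\,G^{1/(1+\alpha)}\Big(\frac{\theta b^{1/H}}{\sigma\alpha}\Big)^{\alpha/(1+\alpha)} .$$
By (3.4), $A_\infty$ is the value of $b$ at which this equals one. That is (1.3).

Finally let $\alpha=2$ and $H=\theta=1/2$. Sz.-Nagy's inequality [15] states that
$$\|\varphi\|_4^4\le3^{-1/2}\|\varphi'\|_2\|\varphi\|_2^3,$$
with equality for $\varphi=1/\cosh$. It gives $G=3$, and so $A_\infty=2\sqrt\sigma/3$. The process $Y_{t/2}$ is a standard Brownian motion. Using it as the clock replaces $L(x,t)$ by $2L(x,t/2)$, which multiplies the constant by $2^{1/4}$. We obtain $2^{5/4}/3$ for $\sigma=1$ and $2^{7/4}/3$ for $\sigma=2$. ∎

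## References

[1] F. Aurzada and M. Lifshits, On the small deviation problem for some iterated processes, *Electron. J. Probab.* 14 (2009).

[2] H. J. Brascamp, E. H. Lieb and J. M. Luttinger, A general rearrangement inequality for multiple integrals, *J. Funct. Anal.* 17 (1974).

[3] K. Burdzy, Some path properties of iterated Brownian motion, in *Seminar on Stochastic Processes 1992*, Birkhäuser, 1993.

[4] X. Chen, W. V. Li, J. Rosiński and Q.-M. Shao, Large deviations for local times and intersection local times of fractional Brownian motions and Riemann–Liouville processes, *Ann. Probab.* 39 (2011).

[5] E. Csáki, M. Csörgő, A. Földes and P. Révész, The local time of iterated Brownian motion, *J. Theoret. Probab.* 9 (1996).

[6] E. Csáki, W. König and Z. Shi, An embedding for the Kesten–Spitzer random walk in random scenery, *Stochastic Process. Appl.* 82 (1999).

[7] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

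[8] M. D. Donsker and S. R. S. Varadhan, Asymptotics for the Wiener sausage, *Comm. Pure Appl. Math.* 28 (1975).

[9] M. D. Donsker and S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time III, *Comm. Pure Appl. Math.* 29 (1976).

[10] M. D. Donsker and S. R. S. Varadhan, On laws of the iterated logarithm for local times, *Comm. Pure Appl. Math.* 30 (1977).

[11] D. Geman and J. Horowitz, Occupation densities, *Ann. Probab.* 8 (1980).

[12] H. Kesten, An iterated logarithm law for local time, *Duke Math. J.* 32 (1965).

[13] W. V. Li and W. Linde, Existence of small ball constants for fractional Brownian motions, *C. R. Acad. Sci. Paris Sér. I* 326 (1998).

[14] W. V. Li and Q.-M. Shao, Gaussian processes: inequalities, small ball probabilities and applications, in *Handbook of Statistics* 19, North-Holland, 2001.

[15] B. Sz.-Nagy, Über Integralungleichungen zwischen einer Funktion und ihrer Ableitung, *Acta Sci. Math. (Szeged)* 10 (1941).

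[16] E. Nane, Laws of the iterated logarithm for α-time Brownian motion, *Electron. J. Probab.* 11 (2006).

[17] E. Nane, D. Wu and Y. Xiao, α-time fractional Brownian motion: PDE connections and local times, *ESAIM Probab. Stat.* 16 (2012).

[18] L. D. Pitt, Local times for Gaussian vector fields, *Indiana Univ. Math. J.* 27 (1978).

[19] Y. Xiao, Local times and related properties of multidimensional iterated Brownian motion, *J. Theoret. Probab.* 11 (1998).
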